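\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\V}{\tilde{\mathbb V}}
\newcommand{\tg}{\tilde{\mathfrak g}}
\newcommand{\hh}{\tilde{\mathfrak h}}
\newcommand{\D}{\mathfrak D}
\newcommand{\ray}{\mathfrak d}
\newcommand{\KS}{\mathsf{KS}}
\newcommand{\ad}{\mathsf{ad}}
\newcommand{\bH}{\mathbf H}

\title[Scattering diagrams from holomorphic pairs]{Scattering diagrams from deformations of holomorphic pairs: a short proof}
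\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fantini proved that two non-parallel walls in the extended tropical vertex group determine a solution of the Maurer--Cartan equation of a holomorphic pair, whose limit as $\hbar\to0$ is a consistent scattering diagram. We give a short proof which needs neither asymptotic estimates nor sums over trees. If the initial walls are smoothed inside strips, Kuranishi's solution is supported in strips as well, and its jumps across them satisfy the consistency relation exactly, for every $\hbar$. That relation alone forces the jumps to be independent of $\hbar$ and to lie in the extended tropical vertex group. The statement for the original Gaussian smoothing follows by truncation.
\end{abstract}

\maketitle

\section{Introduction}

In the Strominger--Yau--Zaslow picture of mirror symmetry, the complex structure of a torus fibration has to be corrected, and the corrections have two descriptions. Kontsevich--Soibelman \cite{KS} and Gross--Siebert \cite{GS} record them in consistent scattering diagrams. Fukaya \cite{Fuk} proposed to find them in the semiclassical limit of solutions of the Maurer--Cartan equation. Chan--Leung--Ma \cite{CLM} showed that the two descriptions agree near the intersection of two walls, for diagrams in the tropical vertex group of \cite{GPS}.

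Fantini \cite{Fan19,Fan20} extended this to holomorphic pairs $(\check X,E)$. The walls then carry elements of the \emph{extended tropical vertex group} $\V$, which have a matrix component as well as a vector field component. This paper gives a new proof of that result, \cite[Theorem 1.3.1]{Fan20}. We do not revisit the applications of $\V$ to $2d$-$4d$ wall-crossing and to Gromov--Witten invariants.

\subsection{Main results}

Let $M$ be a tropical affine surface, let $\check X=TM/\Lambda$ with its family of complex structures $J_\hbar$, and let $E$ be the trivial holomorphic bundle of rank $r$. As in \cite{Fan20}, the problem is posed in an affine chart. We therefore take $M=\R^2$ and $\Lambda=\Z^2$; our solutions can be restricted to any smaller chart. Deformations are formal in a parameter $t$.

Let $\D$ consist of two walls $(m_i,\ray_i,\theta_i)$, $i=1,2$, where $\theta_i\in\V$ and the lines $\ray_i=\xi_0+\R m_i$ are not parallel. Let $\W$ be the set of primitive vectors in $\Z^2_{\ge0}$, and let $\W^\circ=\W\setminus\{e_1,e_2\}$. Put
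\[
m_a=a_1m_1+a_2m_2,\qquad \ray_{e_i}=\ray_i,\qquad \ray_a=\xi_0-\R_{\ge0}m_a\quad(a\in\W^\circ).
\]
The two sides $H_{a,\pm}$ of the ray $\ray_a$ are defined in Notation \ref{not:coord}.

\begin{theorem}\label{thm:main}
For every $\hbar>0$, Kuranishi's method associates with $\D$ an exact solution $\Phi=\sum_{a\in\W}\Phi_a$ of the Maurer--Cartan equation of $(\check X,E)$, where the Fourier modes of $\Phi_a$ are positive multiples of $m_a$. There are unique elements $\theta_a\in\V$, $a\in\W^\circ$, independent of $\hbar$, with the following property. For each $N$ there is a constant $C$ such that, modulo $t^{N+1}$ and for all $\hbar$:
\begin{enumerate}
\item $\Phi_a$ vanishes at distance $>C\sqrt\hbar$ from $\ray_a$, and solves the Maurer--Cartan equation at distance $>C\sqrt\hbar$ from $\xi_0$;
\item for $a\in\W^\circ$, the unique normalised gauge $\varphi_a$ with $e^{\varphi_a}\ast0=\Phi_a$ is given, at distance $>C\sqrt\hbar$ from $\ray_a$, by
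\[
\varphi_a=\begin{cases}\log\theta_a&\text{on }H_{a,+},\\ 0&\text{on }H_{a,-}.\end{cases}
\]
\end{enumerate}
The scattering diagram $\D^\infty=\D\cup\{(m_a,\ray_a,\theta_a)\}_{a\in\W^\circ}$, which is thus determined by the behaviour of $\Phi$ as $\hbar\to0$, is consistent.
\end{theorem}

This is Fantini's theorem, with the additional conclusion that the error terms in (1) and (2) are zero. No commutativity is assumed of the matrices in $\theta_1,\theta_2$. Our $\Phi$ starts from a compactly supported smoothing of the walls, whereas \cite{CLM,Fan20} use a Gaussian. Theorem \ref{thm:gauss} deduces that the Gaussian solution has the same limit, with error $O(\hbar^{1/2})$.

\subsection{Relation to earlier work}

The difficulty in the theorem is that vector fields differentiate the smoothing functions. The resulting terms depend on $\hbar$ and do not lie in the Lie algebra of $\V$. In \cite{CLM,Fan19,Fan20} they are shown to disappear in the limit. This takes a filtration by spaces of forms with asymptotic support, estimates for products and homotopy operators on these spaces, an expansion of $\Phi$ over labeled ribbon trees, and a further asymptotic analysis of the gauges. Leung--Ma--Young \cite{LMY} treat general graded Lie algebras, again by asymptotic supports and trees, in a model where the derivative terms are absent.

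We keep these terms and never estimate them. We fix $\hbar$ and prove consistency in a larger group, which has room for them. Consistency says that the jumps are the factors of $\theta_1\theta_2$ in an ordered product. Such a factorization is unique, and this places the jumps in $\V$ and makes them independent of $\hbar$.

Several ingredients are borrowed. The use of Kuranishi's equation \cite{Kur}, the splitting of $\Phi$ by directions, the definition of $\theta_a$ through a gauge, and the monodromy argument come from \cite{CLM}, and for pairs from \cite{Fan19}. Integration along half-lines serves as the homotopy operator in \cite{LMY}. The factorization lemma is due to Kontsevich--Soibelman \cite{KS}; in \cite{CLM} its uniqueness statement identifies the limit diagram once the analysis is complete. What we add is the exact control of supports, and the use of uniqueness in the larger group in place of that analysis. All the lemmas we need are proved below.

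\subsection{Plan of the paper}

Section \ref{sec:prelim} fixes the conventions on holomorphic pairs and scattering diagrams. Section \ref{sec:proof} proves Theorem \ref{thm:main}. Section \ref{sec:gauss}, which is not needed for that proof, treats the Gaussian smoothing.

\section{Preliminaries}\label{sec:prelim}

\subsection{Deformations of holomorphic pairs}

Deformations of $(\check X,E)$ are governed by the differential graded Lie algebra (DGLA) $\KS(\check X,E)=\Omega^{0,\bullet}(\check X,\mathbf A(E))$, where $\mathbf A(E)$ is the Atiyah bundle \cite{CS}. Since $E$ is trivial, a section of $\mathbf A(E)$ is an operator $A+v$ on $\C^r$-valued functions, with $A$ a matrix-valued function and $v$ a $(1,0)$ vector field. The bracket is the graded commutator and the differential is $\bar\partial$.

We use power series in $t$ without constant term. The Maurer--Cartan equation is $\bar\partial\Phi+\frac12[\Phi,\Phi]=0$. The exponentials of elements of degree zero form a group, which acts on solutions by $e^\varphi(\bar\partial+\Phi)e^{-\varphi}=\bar\partial+e^\varphi\ast\Phi$. In particular
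\begin{equation}\label{eq:gauge}
e^\varphi\ast0=-\sum_{k\ge0}\frac{\ad_\varphi^k}{(k+1)!}\,\bar\partial\varphi .
\end{equation}

Let $x_j$ be the affine coordinates on $M$ and $y_j$ the fibre coordinates. The functions $y_j+i\hbar^{-1}x_j$ are holomorphic coordinates for $J_\hbar$, as in \cite{CLM}. For $m\in\Z^2$ and $n\in\C^2$ consider the holomorphic function and the holomorphic vector field
\[
z^m=e^{2\pi\langle m,\,\hbar^{-1}x-iy\rangle},\qquad
\partial_n=\frac1{4\pi}\sum_j n_j\Big(\hbar\frac{\partial}{\partial x_j}+i\frac{\partial}{\partial y_j}\Big).
\]
They satisfy $\partial_nz^m=\langle m,n\rangle z^m$.

\begin{remark}\label{rmk:metric}
In \cite{CS,Fan20} the operator $A+\nabla_v$ is written as a pair $(A,v)$, where $\nabla$ is the Chern connection of a Hermitian metric $h_E$. This is the same DGLA in a different splitting, in which our $A+v$ becomes $(A-h_E^{-1}v(h_E),v)$. So we need no metric. For the metrics of \cite{Fan20}, which depend only on $x$, we have $h_E^{-1}\partial_nh_E=O(\hbar)$, and limits as $\hbar\to0$ are the same in both splittings.
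\end{remark}

\subsection{Scattering diagrams}

Number the initial walls so that $(m_1,m_2)$ is positively oriented.

\begin{notation}\label{not:coord}
Define coordinates $u$ on $M$ by $x=\xi_0-u_1m_1-u_2m_2$. All distances, and the polar coordinates $(\rho,\vartheta)$, refer to $u$. The initial walls are now the coordinate axes, and for $a\in\W^\circ$ the ray $\ray_a=\R_{\ge0}a$ has an angle $\vartheta_a\in(0,\pi/2)$. For $a\in\W$ let
\[
s_a=a_1u_1+a_2u_2,\qquad \ell_a=a_1u_2-a_2u_1
\]
be the coordinates along and across $\ray_a$, and put $\ell_i=\ell_{e_i}$. Let $\tilde A$ be the sector $\{\rho>0,\ -\pi<\vartheta<3\pi/2\}$ in the universal cover of $M\setminus\{\xi_0\}$. For $a\in\W^\circ$ the ray $\ray_a$ has exactly one lift to $\tilde A$, whose sides are $H_{a,-}=\{\vartheta<\vartheta_a\}$ and $H_{a,+}=\{\vartheta>\vartheta_a\}$.
\end{notation}

Only the \emph{modes} $m=km_a$, with $k\ge1$ and $a\in\W$, will occur. We call $a$ the \emph{direction} of $m$. Let $\tg$ be the space of series $\sum_{j\ge1}t^jX^{(j)}$, where each $X^{(j)}$ is a finite sum of operators $z^m(A+\partial_n)$ with $m$ a mode, $A\in\mathfrak{gl}(r,\C)$ and $n\in\C^2$. It is a Lie algebra, because
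\[
[z^m(A+\partial_n),z^{m'}(A'+\partial_{n'})]
=z^{m+m'}\big([A,A']+\langle m',n\rangle A'-\langle m,n'\rangle A+\partial_{n''}\big),
\]
where $n''=\langle m',n\rangle n'-\langle m,n'\rangle n$. If $\langle m,n\rangle=\langle m',n'\rangle=0$, then $\langle m+m',n''\rangle=0$. Hence the condition $\langle m,n\rangle=0$ defines a subalgebra $\hh\subset\tg$. The extended tropical vertex group, with modes in our cone, is $\V=\exp\hh$.

Grouping modes by direction, we write $X=\sum_{a\in\W}X_a$ for $X\in\tg$. The elements of direction $a$ form a subalgebra $\tg_a$, and $X\in\hh$ implies $X_a\in\hh$.

A \emph{wall} is a triple $(m_a,\ray_a,\theta_a)$ with $\log\theta_a\in\hh\cap\tg_a$. A \emph{scattering diagram} is a set of walls, finitely many of which are non-trivial modulo each power of $t$. A path which avoids $\xi_0$ and crosses $\ray_a$ transversally picks up the factor $\theta_a$ if $\ell_a$ increases, and $\theta_a^{-1}$ otherwise. Later factors are written on the left. The diagram is \emph{consistent} if the product along every such closed path is $1$, modulo each power of $t$.

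In products over $\W$ or $\W^\circ$, the slope $a_2/a_1$ decreases from left to right.

\begin{lemma}[Kontsevich--Soibelman]\label{lem:fact}
For $\Theta\in\exp\tg$ there is a unique $X\in\tg$ with $\Theta=\prod_{a\in\W}e^{X_a}$. Its coefficients are polynomials in those of $\log\Theta$. If $\Theta\in\V$, then $X\in\hh$. The same holds modulo $t^{N+1}$.
\end{lemma}

\begin{proof}
By the Baker--Campbell--Hausdorff formula the equation reads $X=\log\Theta-Q(X)$, where $Q(X)$ is a sum of iterated brackets of two or more of the $X_a$. Each $X_a$ is divisible by $t$, so $Q(X)$ modulo $t^{j+1}$ depends only on $X$ modulo $t^j$. The equation is therefore a polynomial recursion for the coefficients of $X$. Since $Q(\hh)\subset\hh$, the recursion stays in $\hh$ when $\log\Theta\in\hh$.
\end{proof}

\section{Holomorphic pairs and scattering diagrams}\label{sec:proof}

In this section $\hbar>0$ is fixed. The proof has three steps.

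\textbf{Step 1.} We attach to each initial wall a solution $\Pi_i$ supported in a strip.

\textbf{Step 2.} We correct $\Pi_1+\Pi_2$ to a solution $\Phi$. Two strips meet in a bounded set, and integration along a direction spreads a bounded set into a half-strip. So each $\Phi_a$ is supported near $\ray_a$.

\textbf{Step 3.} The gauge of $\Phi_a$ jumps by a constant across this half-strip. We follow the gauge of $\Phi$ around a large circle to obtain the consistency relation, and identify the jumps by Lemma \ref{lem:fact}.

\subsection{The DGLA of Fourier modes}

We identify forms on $M$ with $(0,\bullet)$-forms on $\check X$ by $dx_j\mapsto\bar\partial x_j$, so that $\bar\partial$ becomes $d$. For an open set $V$ in $M$ or in $\tilde A$, let $G^\bullet(V)$ be the space of series in $t$, without constant term, whose coefficients are finite sums of terms $\alpha\,z^m(A+\partial_n)$ with $\alpha\in\Omega^\bullet(V)$ and $m$ a mode. The condition $\langle m,n\rangle=0$ is \emph{not} imposed.

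Since $\partial_n$ sends functions of $x$ to functions of $x$, this is a sub-DGLA of $\KS(\check X,E)[\![t]\!]$ over $V$. Its differential is $d$, acting on $\alpha$. For connected $V$, the closed elements of $G^0(V)$ are the elements of $\tg$; we call them, and their exponentials, \emph{constant}. We use three evident properties of the bracket.
\begin{itemize}
\item[(B1)] Modes add. In particular the elements of direction $a$ form a sub-DGLA $G_a(V)$.
\item[(B2)] The support of a bracket lies in the intersection of the supports of its arguments.
\item[(B3)] For a linear function $\ell$ and $F,F'\in G^0(V)$, we have $[F\,d\ell,F'\,d\ell]=[F,F']\,d\ell\wedge d\ell=0$.
\end{itemize}

\begin{lemma}\label{lem:gauge}
Let $V$ be connected.
\begin{enumerate}
\item If $g,g'\in\exp G^0(V)$ and $g\ast0=g'\ast0$, then $g=g'c$ with $c$ constant.
\item Let $V$ be simply connected, $q\in V$, and let $\Phi\in G^1(V)$ solve the Maurer--Cartan equation. There is a unique $\varphi\in G^0(V)$ with $e^\varphi\ast0=\Phi$ whose coefficients vanish at $q$. If $\Phi\in G_a(V)$, then $\varphi\in G_a(V)$.
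\end{enumerate}
The same holds modulo $t^{N+1}$.
\end{lemma}

\begin{proof}
(1) The element $e^\sigma=g'^{-1}g$ fixes $0$. The operator $\sum_k\ad_\sigma^k/(k+1)!$ is invertible, so $d\sigma=0$ by \eqref{eq:gauge}.

(2) Suppose that the terms of $\varphi$ of order less than $j$ have been found, so that $e^\varphi\ast0\equiv\Phi+t^j\beta$ modulo $t^{j+1}$. Both $e^\varphi\ast0$ and $\Phi$ solve the Maurer--Cartan equation, hence $d\beta=0$. Adding $t^j\gamma$ to $\varphi$ changes $e^\varphi\ast0$ by $-t^jd\gamma$ modulo $t^{j+1}$. So there is exactly one choice for the next term: $\gamma$ is the primitive of $\beta$ which vanishes at $q$. If $\Phi$ and the previous terms have direction $a$, so do $\beta$ and $\gamma$.
\end{proof}

We call $\varphi$ the gauge of $\Phi$ \emph{normalised} at $q$. By (1), it is constant on every connected open set on which $\Phi$ vanishes.

\subsection{The deformation associated to a single wall}

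\begin{definition}\label{def:wall}
Let $\eta>0$. A \emph{solution of width $\eta$} for the wall $(m_i,\ray_i,\theta_i)$ is an element $\Pi_i\in G^1_{e_i}(M)$ which is a multiple of $d\ell_i$ and has the form
\[
\Pi_i=e^{\psi_i}\ast0,\qquad \psi_i=0\ \text{ for }\ell_i<-\eta,\qquad \psi_i=\log\theta_i\ \text{ for }\ell_i>\eta .
\]
\end{definition}

Such a $\Pi_i$ is supported in the strip $|\ell_i|\le\eta$. It solves the Maurer--Cartan equation, so $d\Pi_i=0$ by (B3).

To construct one we cut off the transition function, as in the usual passage from \v Cech to Dolbeault cohomology. Fix a smooth function $\chi$ equal to $0$ on $(-\infty,-1]$ and to $1$ on $[1,\infty)$, and set
\begin{equation}\label{eq:ansatz}
\psi_i=\chi(\ell_i/\eta)\log\theta_i,\qquad \Pi_i=e^{\psi_i}\ast0 .
\end{equation}
By \eqref{eq:gauge}, $\Pi_i$ has direction $e_i$ and is a multiple of $d\ell_i$.

\subsection{From two walls to a solution of Maurer--Cartan}

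Let $\Pi_1,\Pi_2$ be any solutions of width $\eta$ for the two walls of $\D$. On $2$-forms with compactly supported coefficients, define the homotopy operator $\bH$ by integrating along the direction of each mode. That is, if $Y=z^m(A+\partial_n)$ has direction $a$, then
\begin{equation}\label{eq:H}
\bH\big(f(s_a,\ell_a)\,ds_a\wedge d\ell_a\;Y\big)=\Big(\int_{-\infty}^{s_a}f(s,\ell_a)\,ds\Big)\,d\ell_a\;Y .
\end{equation}
Clearly $d\bH\omega=\omega$. Kuranishi's equation is
\begin{equation}\label{eq:kur}
\Phi=\Pi_1+\Pi_2-\tfrac12\bH[\Phi,\Phi].
\end{equation}

\begin{notation}\label{not:order}
Given $N$, choose $K\ge1$ such that, for $j\le N$, the coefficient of $t^j$ in $\Pi_1+\Pi_2$ has only modes $k_1m_1+k_2m_2$ with $k_1+k_2\le jK$. Brackets and $\bH$ preserve this condition. So, modulo $t^{N+1}$, only directions in the finite set $\W_N=\{a\in\W: a_1+a_2\le NK\}$ occur. For \eqref{eq:ansatz} we can read $K$ from $\log\theta_1$ and $\log\theta_2$, independently of $\eta$ and $\hbar$.
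\end{notation}

\begin{prop}\label{prop:support}
Equation \eqref{eq:kur} determines, order by order in $t$, a solution $\Phi\in G^1(M)$ of the Maurer--Cartan equation with $\Phi_{e_i}=\Pi_i$. There is a constant $C=C(N,K)\ge1$ such that, modulo $t^{N+1}$, each $\Phi_a$ is supported within distance $C\eta$ of $\ray_a$ and solves the Maurer--Cartan equation on $\{\rho>C\eta\}$.
\end{prop}

\begin{proof}
We show by induction on $j\le N$ that the coefficients of $t,\dots,t^j$ in $\Phi_a$ are defined, are multiples of $d\ell_a$, and are supported within distance $C_j\eta$ of $\ray_a$, where $C_j=C_j(N,K)$. For $j=1$ we take $C_1=1$.

The coefficient of $t^{j+1}$ in $[\Phi,\Phi]=\sum_{b,b'}[\Phi_b,\Phi_{b'}]$ involves only these coefficients. The terms with $b=b'$ vanish by (B3). By (B2), a term with $b\ne b'$ is supported within distance $C_j\eta$ of both $\R b$ and $\R b'$. These lines are transverse and $\W_N$ is finite. Hence all the terms are supported in a disc $B=\{\rho\le C_{j+1}\eta\}$, where $C_{j+1}\ge C_j$ depends only on $C_j$ and $\W_N$. By (B1), their modes have directions in $\W^\circ$. Thus $\bH$ can be applied. In direction $a$ it gives a multiple of $d\ell_a$ supported in $B+\R_{\ge0}a$, which is the set of points within distance $C_{j+1}\eta$ of $\ray_a$. This completes the induction and shows that $\Phi_{e_i}=\Pi_i$. Put $C=C_N$.

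Applying $d$ to \eqref{eq:kur} gives $d\Phi=-\frac12[\Phi,\Phi]$. Modulo $t^{N+1}$, we have just seen that the right-hand side vanishes on $\{\rho>C\eta\}$. There $d\Phi_a=0$, and $[\Phi_a,\Phi_a]=0$ by (B3).
\end{proof}

\subsection{From the solution to the consistent diagram $\D^\infty$}

Work modulo $t^{N+1}$ and let $a\in\W^\circ$. The set $\{\rho>C\eta\}\subset\tilde A$ is simply connected. Its points within distance $C\eta$ of $\ray_a$ form the half-strip $|\vartheta-\vartheta_a|\le\arcsin(C\eta/\rho)$. The rest consists of two connected open sets $V_{a,\pm}\subset H_{a,\pm}$, on which $\Phi_a=0$.

Let $\varphi_a$ be the gauge of $\Phi_a$ on $\{\rho>C\eta\}\subset\tilde A$, normalised at a point of $V_{a,-}$. By Lemma \ref{lem:gauge} it has direction $a$ and is constant on each of $V_{a,\pm}$. Therefore
\begin{equation}\label{eq:jump}
\varphi_a=0\ \text{ on }V_{a,-},\qquad \varphi_a=\log\theta_a\ \text{ on }V_{a,+}
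\end{equation}
for a unique $\theta_a\in\exp\tg_a$, and the choice of the normalising point is immaterial. So far $\theta_a$ could depend on $\hbar$ and could lie outside $\V$.

\begin{theorem}\label{thm:consistent}
Modulo $t^{N+1}$, the jumps \eqref{eq:jump} satisfy
\begin{equation}\label{eq:wcf}
\theta_2\Big(\prod_{a\in\W^\circ}\theta_a\Big)\theta_1=\theta_1\theta_2 .
\end{equation}
They belong to $\V$, depend only on $\theta_1$ and $\theta_2$, and complete $\D$ to a consistent scattering diagram.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:gauge}(2), $\Phi=g\ast0$ for some $g\in\exp G^0(M)$. Consider the four half-axes and the rays $\ray_a$ with $a\in\W_N\cap\W^\circ$. Take a circle around $\xi_0$ so large that the closed $C\eta$-neighbourhoods of these half-lines cut it in disjoint arcs. Choose points $p_0,p_1,\dots,p_L=p_0$ in anticlockwise order, one in each gap between the arcs, with $p_0$ in the quadrant $u_1>0>u_2$. Near $p_k$ we have $\Phi=0$, so $g$ is equal there to a constant $g_k$.

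The arc from $p_{k-1}$ to $p_k$ crosses a single wall $\ray_a$, and $\Phi=\Phi_a$ on a connected neighbourhood of it. By Lemma \ref{lem:gauge}(1), on this neighbourhood $g=e^{\varphi_a}c$ with $c$ constant. (For $a=e_i$, read $\psi_i$ for $\varphi_a$ and $\theta_i$ for $\theta_a$.) Comparing the two ends gives
\[
g_kg_{k-1}^{-1}=\theta_a^{\pm1},
\]
with the sign $+$ exactly when $\ell_a$ increases along the arc. So the product of the factors along any closed path telescopes to $1$. For the circle itself this reads $\theta_2^{-1}\theta_1^{-1}\theta_2\big(\prod_{a\in\W^\circ}\theta_a\big)\theta_1=1$, which is \eqref{eq:wcf}.

Since $\theta_a\in\exp\tg_a$, the left-hand side of \eqref{eq:wcf} is the unique factorization of $\Theta=\theta_1\theta_2$ given by Lemma \ref{lem:fact}. Hence the $\theta_a$ depend only on $\theta_1\theta_2$. They lie in $\V$ because $\theta_1\theta_2$ does.
\end{proof}

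\begin{proof}[Proof of Theorem \ref{thm:main}]
Take \eqref{eq:ansatz} with $\eta=\sqrt\hbar$, and define $\Phi$ by \eqref{eq:kur}. Part (1) is Proposition \ref{prop:support}. By Theorem \ref{thm:consistent}, for every $N$ and $\hbar$ the jumps \eqref{eq:jump} are the truncations of the same elements $\theta_a\in\V$, namely the factors of $\theta_1\theta_2$. This gives (2), which determines the $\theta_a$, and the consistency of $\D^\infty$.
\end{proof}

\section{The Gaussian ansatz}\label{sec:gauss}

We now recover the limit of the solution considered in \cite[Chapter 3]{Fan20}, written for a constant metric (see Remark \ref{rmk:metric}). Fix a base point $q_0\in\tilde A$ with $-\pi<\vartheta<-\pi/2$, so that $s_a(q_0)<0$ for all $a\in\W$. Let $\bH_0$ be the operator \eqref{eq:H} with lower limit $s_a(q_0)$; it is defined on all $2$-forms. Let $I$ integrate $1$-forms on $\tilde A$ from $q_0$, along paths which are straight in the coordinates $(\rho,\vartheta)$. Put $\delta(s)=(\pi\hbar)^{-1/2}e^{-s^2/\hbar}$ and define, recursively in $t$,
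\begin{equation}\label{eq:gauss}
\begin{gathered}
\Pi_i=-\delta(\ell_i)\,d\ell_i\,\log\theta_i,\qquad
\Phi=\Pi_1+\Pi_2-\tfrac12\bH_0[\Phi,\Phi],\\
\varphi_a=-I\Big(\Phi_a+\sum_{k\ge1}\frac{\ad_{\varphi_a}^k}{(k+1)!}\,d\varphi_a\Big).
\end{gathered}
\end{equation}
The last equation is the integrated form of $e^{\varphi_a}\ast0=\Phi_a$, normalised at $q_0$. As before $\Phi$ solves the Maurer--Cartan equation, since $d\Pi_i=0$ and $d\bH_0\omega=\omega$.

Estimates below are as $\hbar\to0$, and refer to the coefficient of each $t^jz^m$ separately. As in \cite{CLM}, we use two growth conditions. A family is \emph{polynomially bounded} if, on each compact set, each of its derivatives is $O(\hbar^{-k})$ for some $k$. It is \emph{exponentially small} if each is $O(e^{-\epsilon/\hbar})$ for some $\epsilon>0$.

\begin{theorem}\label{thm:gauss}
Let $a\in\W^\circ$, let $\Phi_a$ and $\varphi_a$ be given by \eqref{eq:gauss}, and let $\theta_a$ be as in Theorem \ref{thm:main}. Then $\Phi_a$ is exponentially small off $\ray_a$, and $e^{\varphi_a}\ast0-\Phi_a$ is exponentially small on $\tilde A$. The gauge $\varphi_a$ is exponentially small on $H_{a,-}$, and
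\[
\varphi_a=\log\theta_a+O(\hbar^{1/2})\quad\text{locally uniformly on }H_{a,+}.
\]
\end{theorem}

We reduce this to Section \ref{sec:proof} by truncating the Gaussian at a width $\eta$ which does not depend on $\hbar$. Let $\hat\delta=\beta\delta$, where $0\le\beta\le1$ is a fixed smooth function supported in $(-\eta,\eta)$ and equal to $1$ near $0$. Both $\delta$ and $\hat\delta$ are polynomially bounded, and $\delta-\hat\delta$ is exponentially small.

\begin{lemma}\label{lem:linear}
The form $\hat\Pi_i=-\hat\delta(\ell_i)\,d\ell_i\,\log\theta_i$ is a solution of width $\eta$ for a wall $(m_i,\ray_i,\hat\theta_i)$ with $\log\hat\theta_i=\log\theta_i+O(\hbar^{1/2})$.
\end{lemma}

\begin{proof}
We drop the index $i$. The form $\hat\Pi$ is closed, so it solves the Maurer--Cartan equation by (B3). By Lemma \ref{lem:gauge}, $\hat\Pi=e^\psi\ast0$, with $\psi$ zero for $\ell<-\eta$ and constant for $\ell>\eta$. We compute this constant.

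Write $X=\log\theta=A+f\partial_n$, where $\langle m,n\rangle=0$ and $A$, $f$ are series in $t$ and $z^m$. Put $\lambda=f\,\partial_n\ell$, and note that $\partial_n\ell$ is a constant multiple of $\hbar$. Define
\[
h(\ell)=\sum_{k\ge0}\lambda^k\int_{-\infty}^{\ell}\hat\delta(s)^{k+1}ds,\qquad T=\sum_{k\ge0}\frac{h^k}{k!}X^k .
\]
Then $h'=\hat\delta\,(1+\lambda h')$. Since $X$ commutes with $z^m$, we have $[X,h]=\lambda h'$. Hence, for a global holomorphic section $\sigma$ of $E$,
\[
\bar\partial(T\sigma)=h'\,d\ell\;TX\sigma,\qquad X(T\sigma)=(1+\lambda h')\,TX\sigma ,
\]
and so $(\bar\partial+\hat\Pi)T\sigma=0$. This says that $e^{-\psi}T\sigma$ is holomorphic, at each order in $t$. It equals $\sigma$ for $\ell<-\eta$, and therefore everywhere.

For $\ell>\eta$ the series $h=h(\infty)$ commutes with $X$, so there $e^\psi\sigma=T\sigma=e^{h(\infty)X}\sigma$. As $\tg$ acts faithfully on holomorphic sections, the constant is $\log\hat\theta=h(\infty)X\in\hh$. In $h(\infty)$, the term $k=0$ differs from $1$ by an exponentially small amount. The $k$-th term is $O(\hbar^{k/2})$, because $0\le\hat\delta\le\hbar^{-1/2}$ and $\int\hat\delta\le1$.
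\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Work modulo $t^{N+1}$. Let $Z\subset H_{a,-}\cup H_{a,+}$ be a compact set containing $q_0$. Let $V\supset Z$ be an open rectangle in the coordinates $(\rho,\vartheta)$, relatively compact in $\tilde A$. The constant $C$ of Proposition \ref{prop:support} for $\hat\Pi_1,\hat\Pi_2$ depends on neither $\eta$ nor $\hbar$. So we can fix $\eta$ such that $Z$ has distance $>C\eta$ from $\ray_a$, and such that the disc $\{\rho\le C\eta\}$ misses $V$ and lies in $\{s_b>s_b(q_0)\}$ for all $b\in\W_N$.

Let $\hat\Phi$ and $\hat\varphi_a$ be constructed from $\hat\Pi_1,\hat\Pi_2$ as in Section \ref{sec:proof}. Then $e^{\hat\varphi_a}\ast0=\hat\Phi_a$ on $V$, and $\hat\Phi_a=0$ near $Z$. Moreover $\hat\varphi_a=0$ near $Z\cap H_{a,-}$ and $\hat\varphi_a=\log\hat\theta_a$ near $Z\cap H_{a,+}$. By Theorem \ref{thm:consistent}, the $\hat\theta_a$ are the factors of $\hat\theta_1\hat\theta_2$. Lemma \ref{lem:linear} and the polynomial dependence in Lemma \ref{lem:fact} give $\log\hat\theta_a=\log\theta_a+O(\hbar^{1/2})$.

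It remains to compare the two solutions. We have $\bH_0=\bH$ on forms supported in the disc, and $\hat\varphi_a=I(d\hat\varphi_a)$ on $V$. So $\hat\Phi$ on $M$ and $\hat\varphi_a$ on $V$ satisfy \eqref{eq:gauss} with $\hat\delta$ in place of $\delta$. Modulo $t^{N+1}$, that recursion consists of finitely many linear combinations with coefficients in $\C[\hbar]$, products, derivatives, and integrals over bounded paths. Each of these operations preserves polynomial bounds. If its polynomially bounded inputs change by exponentially small amounts, so does its output. Hence $\Phi_a-\hat\Phi_a$, $\varphi_a-\hat\varphi_a$ and $e^{\varphi_a}\ast0-e^{\hat\varphi_a}\ast0$ are exponentially small on $V$. Since $Z$ and $V$ were arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Any other smooth family of paths from $q_0$ may be used in $I$; one only has to enlarge $V$ so that it contains the paths involved. The proof also shows that, up to exponentially small terms, the whole error $O(\hbar^{1/2})$ comes from the factors $h(\infty)$ on the two initial walls. The scattering itself adds none.
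\end{remark}

\end{document}
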